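# Small profinite groups are nilpotent-by-finite

Claude

*Autonomous unpublished manuscript*

## Annotated Content

§0 Introduction

§1 Changing a generic in one layer

[A subgroup of a small pro-$p$ group generated by a family with two independent parameters is, up to finite index, generated by finitely many rows and columns of the family.]

§2 On centralizers of generic tuples

[We use §1 to find a non-trivial abelian normal subgroup in every non-trivial small pro-$p$ group.]

§3 Solvability

[Every small profinite group has an open solvable subgroup.]

§4 From solvable to nilpotent

[A further use of §1 makes this subgroup nilpotent.]

§5 Back to the number of orbits

[We deduce a dichotomy for all compact groups and apply it to small theories.]

## §0 Introduction

A reasonable equivalence relation tends to have either countably many classes or continuum many, and one would like to know what the first alternative forces. We ask this for the orbits of a compact group $\Gamma$ of automorphisms on finite tuples from a compact group $G$.

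Following Newelski [Ne01], a metrizable profinite group $G$ with such a $\Gamma$ is called *small* if there are only countably many orbits on each $G^k$. He asked whether $G$ must then have an open abelian subgroup. The problem has been divided into three conjectures; see [KrWa06], [Kr11, 3.9] and [KrWa13, 0.7].

**0.1 Conjecture.** Let $G$ be a small profinite group.

- (A) $G$ has an open solvable subgroup.
- (B) If $G$ is solvable, then it has an open nilpotent subgroup.
- (C) If $G$ is nilpotent, then it has an open abelian subgroup.

The earlier positive results assume some model-theoretic tameness. Newelski treated m-normal groups [Ne01], [Ne02], and Wagner treated m-stable groups [Wa03]. Krupiński and Wagner [KrWa13] found an open nilpotent subgroup in the nm-stable case, where $\Gamma$ may even be Polish. Without such an assumption, (B) was reduced to a conjecture on commutative rings in [KrWa06, 3.5]; see also [DoKr14].

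Our main result is (A), with no additional hypothesis. We also prove (B), and so obtain the following theorem. Clause (C) is not treated here.

**0.2 Theorem.** *Suppose*

- (a) *$G$ and $\Gamma$ are compact Hausdorff groups,*
- (b) *$\Gamma$ acts continuously on $G$ by automorphisms,*
- (c) *for every $k<\omega$ there are fewer than $2^{\aleph_0}$ orbits on $G^k$.*

*Then $G$ has an open nilpotent subgroup, and $G$ has finite exponent.*

Compactness of $\Gamma$ is needed: the group of all permutations of the coordinates has only countably many orbits on each finite power of $(A_5)^\omega$.

Our first ingredient parallels an argument of Shelah [Sh664, Lemma 1.2]. There a generic real is changed at a single late coordinate, and if the classes are few, the changed real stays in its class. In 1.4 we change a generic element of a pro-$p$ group inside one layer of a central series. The automorphism which undoes the change splits into two factors, each fixing one of two independent parameters, and this locates the change in a subgroup that we control.

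A second ingredient is taken from the work of Peng and Yang on periodic profinite groups [PeYa26, 2.3–2.5]. It consists of the arguments in 2.5 and 2.6 and the choice of a centralizer of least nilpotency class in the proof of 2.1. Our hypothesis differs from theirs, so we give these arguments in full.

Besides standard facts on compact and profinite groups, the proof of 0.2 quotes two results.

**0.3 Fact.** 1) (Wilson [Wi83, Theorem 1]) A periodic profinite group has a finite series of closed characteristic subgroups in which each factor is either a pro-$p$ group for some prime $p$, or a Cartesian product of isomorphic finite simple groups.

2) (Hall [Ha58]) If $N\trianglelefteq H$, and both $N$ and $H/[N,N]$ are nilpotent, then $H$ is nilpotent.

Part (1) depends on the classification of finite simple groups. It is not needed when $G$ is pro-$p$.

## §1 Changing a generic in one layer

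**1.1 Definition.** 1) In §§1–4, $\Gamma$ is a profinite group. A *$\Gamma$-group* is a metrizable profinite group on which $\Gamma$ acts continuously by automorphisms. "Invariant" means $\Gamma$-invariant, $\Gamma_x$ is the stabilizer of $x$, and $\langle\,\cdot\,\rangle$ denotes abstract generation.

2) A $\Gamma$-group $G$ is *small* if there are countably many orbits on each $G^k$.

3) An element $x\in G$ is *generic* in $G$ if $\Gamma x$ is open in $G$. A tuple $\bar a\in G^k$ is generic if it is generic in $G^k$.

We use the following remarks freely.

- By compactness, orbits are closed, and the invariant open normal subgroups form a base at $1$.
- Smallness passes to closed invariant subgroups, to quotients by closed invariant normal subgroups, and to finite products of such sections of one small group. It survives replacing $\Gamma$ by the stabilizer of a finite tuple.
- Subtuples and rearrangements of generic tuples are generic.
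- If $x$ is generic and $\Delta\le\Gamma$ is open, then $\Delta x$ is open, since $\Gamma x$ splits into finitely many closed $\Delta$-orbits.

The next fact is due to Newelski [Ne01].

**1.2 Fact.** *Let $G$ be a small $\Gamma$-group.*

1) *The generic tuples are dense in $G^k$.*

2) *Every invariant subgroup is closed, and there is no infinite strictly increasing chain of invariant subgroups.*

3) *$G$ is locally finite. If $G$ is abelian, it has finite exponent.*

*Proof.* 1) By the Baire category theorem, every non-empty open set contains an interior point of some orbit. Such an orbit is open.

2) Let $H$ be an invariant subgroup. Some orbit is open in the closure $\overline H$. This orbit meets $H$, so it lies in $H$. Hence $H$ is open in $\overline H$, and $H=\overline H$. In particular the union of an increasing chain is closed. An orbit open in the union lies in one member of the chain, which therefore has finite index in the union.

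3) The closure of $\langle\bar a\rangle$ is fixed pointwise by $\Gamma_{\bar a}$. So it is a countable compact group, hence finite. For the last statement apply (2) to the subgroups $\{x:x^{n!}=1\}$. $\square_{1.2}$

**1.3 Theorem.** *Suppose*

- (a) *$X,Y,W$ are $\Gamma$-groups, $X\times Y\times W$ is small, and $W$ is pro-$p$,*
- (b) *$R\subseteq X\times Y\times W$ is non-empty and invariant,*
- (c) *if $(x,y,w)\in R$, then $(x,y)$ is generic in $X\times Y$,*
- (d) *$H=\langle w:(x,y,w)\in R\text{ for some }x,y\rangle$.*

*Then there are $r\ge1$ and $(x_i,y_i,w_i)\in R$ for $i<r$ such that*

- ($\alpha$) *$(\bar x,\bar y)=(x_0,\dots,x_{r-1},y_0,\dots,y_{r-1})$ is generic in $X^r\times Y^r$,*
- ($\beta$) *the following subgroup is open in $H$:*
$$T=\langle w:(x,y,w)\in R,\text{ where }x=x_i\text{ or }y=y_i\text{ for some }i<r\rangle .$$

The main point is the next lemma, which does not assume smallness.

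**1.4 Lemma.** *Assume*

- (a) *$X,Y,H$ are $\Gamma$-groups and $H$ is pro-$p$,*
- (b) *$(x,y)$ is generic in $X\times Y$, and $w$ is generic in $H$,*
- (c) *$T$ is a closed subgroup of $H$ containing $\Gamma_xw\cup\Gamma_yw$.*

*Then $T$ is open in $H$.*

*Proof.* First,

$(*)_1$ there is an open subgroup $\Gamma_0\le\Gamma$ with $\Gamma_0=\Gamma_1\Gamma_2$, where $\Gamma_1=\Gamma_0\cap\Gamma_x$ and $\Gamma_2=\Gamma_0\cap\Gamma_y$.

[Why? Choose invariant open normal subgroups $X_0\le X$ and $Y_0\le Y$ with $xX_0\times yY_0\subseteq\Gamma(x,y)$. Let $\Gamma_0$ be the stabilizer of the two cosets $xX_0$ and $yY_0$. If $\sigma\in\Gamma_0$, then $(x,\sigma y)=\sigma_1(x,y)$ for some $\sigma_1\in\Gamma$. Now $\sigma_1\in\Gamma_1$ and $\sigma_1^{-1}\sigma\in\Gamma_2$.]

The following is Wielandt's lemma on factorized groups.

$(*)_2$ There are Sylow pro-$p$ subgroups $P,P_1,P_2$ of $\Gamma_0,\Gamma_1,\Gamma_2$ respectively with $P=P_1P_2$.

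[Why? Start with Sylow subgroups such that $P_1\le P$. There are $\sigma_1\in\Gamma_1$ and $\sigma_2\in\Gamma_2$ with $P_2\le P^{\sigma_1\sigma_2}$. Conjugating $P$ and $P_1$ by $\sigma_1$, and $P_2$ by $\sigma_2^{-1}$, we get $P_1,P_2\le P$. In any finite continuous quotient of $\Gamma_0$, with the same letters denoting the images,
$$|P_1P_2|=\frac{|P_1|\,|P_2|}{|P_1\cap P_2|}\ \ge\ \frac{|\Gamma_1|_p\,|\Gamma_2|_p}{|\Gamma_1\cap\Gamma_2|_p}=|\Gamma_0|_p=|P|.$$
Here $n_p$ is the $p$-part of $n$. Since $P_1P_2$ is closed, it equals $P$.]

Let $\langle H_n:n<\omega\rangle$ be a decreasing base of invariant open normal subgroups of $H$.

$(*)_3$ For some $n$ we have $wH_n\subseteq Pw$.

[Why? The set $\Gamma_0w$ is clopen, so it is a union of cosets of some $H_m$. For $n\ge m$, the size of the $\Gamma_0$-orbit of $wH_n$ in $H/H_n$ is therefore divisible by $|H_m:H_n|$, which is a power of $p$. Let $\Omega_n$ be the $P$-orbit of $wH_n$. As $P$ is a Sylow subgroup, $|\Omega_n|$ is at least the $p$-part of that size. So the ratios $|\Omega_n|/|H:H_n|$ are at least $|H:H_m|^{-1}$. They are non-increasing integer powers of $p$, so they are constant from some $n$ on. For $n'\ge n$, the set $\Omega_{n'}$ is then the full preimage of $\Omega_n$. As $Pw$ is closed, it contains $wH_n$.]

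The group $H\rtimes P$ is pro-$p$. So we can refine $H_n\ge H_{n+1}\ge\cdots$ to a chain
$$H_n=K_0\ge K_1\ge\cdots$$
of $P$-invariant open normal subgroups of $H$, such that $P$ acts trivially on every layer $K_j/K_{j+1}$.

Now we change $w$ in one layer.

$(*)_4$ $K_j=(T\cap K_j)K_{j+1}$ for every $j$.

[Why? Let $u\in K_j$. By $(*)_2$ and $(*)_3$ there are $\sigma\in P_1$ and $\tau\in P_2$ with $wu=\sigma\tau(w)$. Applying $\sigma^{-1}$ gives
$$\sigma^{-1}(u)=\bigl(\sigma^{-1}(w)\bigr)^{-1}\,\tau(w).$$
Both factors on the right belong to $T$, by (c). Also $\sigma^{-1}(u)\in uK_{j+1}$, since $\sigma$ acts trivially on the layer.]

By $(*)_4$ we have $K_0\subseteq TK_j$ for all $j$. Since $T$ is closed, $K_0\le T$. $\square_{1.4}$

*Proof of 1.3.* By 1.2, $H$ is closed and contains an orbit $O$ which is open in $H$. Write some element of $O$ as $\prod_{i<r}w_i^{\varepsilon_i}$, with $r\ge 1$, $\varepsilon_i=\pm1$ and $(x_i,y_i,w_i)\in R$.

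By continuity there is an open subgroup $\Delta\le\Gamma$ such that $\prod_{i<r}\sigma_i(w_i)^{\varepsilon_i}\in O$ for all $\sigma_0,\dots,\sigma_{r-1}\in\Delta$. By (c), the set $\prod_{i<r}\Delta(x_i,y_i)$ is open in $(X\times Y)^r$, so it contains a generic point. Thus, after moving each triple by its own element of $\Delta$, we may assume that ($\alpha$) holds and that
$$w=\prod_{i<r}w_i^{\varepsilon_i}\in O .$$

The subgroup $T$ is invariant under $\Gamma_{\bar x,\bar y}$, so it is closed by 1.2(2). If $\sigma\in\Gamma_{\bar x}$, then $(x_i,\sigma y_i,\sigma w_i)\in R$ for all $i$, so $\sigma w\in T$. In the same way $\Gamma_{\bar y}w\subseteq T$. Now apply 1.4 to $X^r,Y^r,H$. $\square_{1.3}$

**1.5 Conclusion.** *Let $X,Y,W$ be as in 1.3(a), and let $f:X\times Y\to W$ be continuous and $\Gamma$-equivariant. Then there are finite $A\subseteq X$ and $B\subseteq Y$ with*
$$\langle f(X\times Y)\rangle=\langle f(A\times Y)\cup f(X\times B)\rangle .$$

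*Proof.* Use 1.3 with $R=\{(x,y,f(x,y)):(x,y)\text{ generic}\}$. The resulting group $H$ is closed and generic pairs are dense, so $H=\langle f(X\times Y)\rangle$. We get finite sets $A,B$ for which the right side has finite index in $H$. Adding finitely many points to $A$ gives equality. $\square_{1.5}$

## §2 On centralizers of generic tuples

**2.1 Theorem.** *Every non-trivial small pro-$p$ group has a non-trivial abelian normal subgroup.*

The proof occupies this section and is by contradiction.

**2.2 Hypothesis.** $G\ne1$ is a small pro-$p$ $\Gamma$-group with no non-trivial abelian normal subgroup.

Replacing $\Gamma$ by $G\rtimes\Gamma$, we may assume that $\Gamma$ induces all inner automorphisms. So invariant subgroups are normal. A non-trivial finite $p$-group has non-trivial centre, so $G$ has no non-trivial finite normal subgroup. In particular $G$ is infinite and $1$ is not generic.

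**2.3 Definition.** 1) Let $\bar a$ be a non-empty generic tuple. Call $h\in G$ *good for $\bar a$* if

- (a) $h$ commutes with every entry of $\bar a$,
- (b) $h\in\langle\bar a,\bar b\rangle$ for some possibly empty tuple $\bar b$ such that $(\bar a,\bar b)$ is generic.

Let $C^*(\bar a)$ be the subgroup generated by the elements good for $\bar a$.

2) Let $G^*$ be an open normal subgroup of $G$. An *abelian section below $G^*$* is an abelian group $M=N/N_0$, where $N_0\le N\le G^*$ are open normal subgroups of $G$. We write $M$ additively, and $G$ acts on it from the left by conjugation.

**2.4 Fact.** *Let $\bar a$ be a non-empty generic tuple.*

1) *$\sigma C^*(\bar a)=C^*(\sigma\bar a)$ for $\sigma\in\Gamma$.*

2) *If $\bar a'$ is a non-empty subtuple of $\bar a$, then $C^*(\bar a)\le C^*(\bar a')$.*

3) *$C^*(\bar a)\neq1$.*

4) *For every sufficiently small open normal $G^*$ and every abelian section $M$ below $G^*$, each assignment $a_i\mapsto u_i\in M$ extends to a map $d:\langle\bar a\rangle\to M$ satisfying*
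$$d(st)=d(s)+s\,d(t).$$

*Proof.* (1) is clear. For (2), move the unused entries of $\bar a$ into $\bar b$. For (3), $\langle\bar a\rangle$ is a non-trivial finite $p$-group, and its centre lies in $C^*(\bar a)$.

For (4), take $G^*$ so small that multiplying the entries of $\bar a$ by elements of $G^*$ does not leave the orbit of $\bar a$. Let $M=N/N_0$, and lift each $u_i$ to $\tilde u_i\in N$. There is $\sigma\in\Gamma$ with $\sigma(a_i)=\tilde u_ia_i$ for all $i$. Then $\sigma(s)s^{-1}\in N$ for all $s\in\langle\bar a\rangle$, and $d(s)=\sigma(s)s^{-1}N_0$ is as required. $\square_{2.4}$

**2.5 Claim.** *Let $G^*$ be an open normal subgroup. If $g\in G$ acts trivially on every abelian section below $G^*$, then $g=1$.*

*Proof.* The elements with this property form a normal subgroup $K$.

Let $N_0\le G^*$ be open and normal in $G$. Let $M$ be maximal among the abelian normal subgroups of $G/N_0$ contained in $G^*/N_0$, and let $C$ be the centralizer of $M$ in $G^*/N_0$. Then $C=M$. Otherwise $C/M$ would contain a subgroup of order $p$ normal in the finite $p$-group $(G/N_0)/M$, and its preimage would be abelian, against maximality.

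So the image of $K\cap G^*$ in $G/N_0$ lies in $M$ and is abelian. As $N_0$ was arbitrary, $K\cap G^*$ is abelian, hence trivial by 2.2. Thus $K$ is finite, and so $K=1$. $\square_{2.5}$

**2.6 Claim.** *There is a generic $a\in G$ such that $C^*(a)$ is nilpotent.*

*Proof.* Take a generic pair $(a,a')$. Let $S=\langle a,a'\rangle$, a finite $p$-group, and let $m$ be the order of $a$. Write $m|S|=p^v$ and $\ell=mv$. Let $G^*$ be as in 2.4(4) for $(a,a')$, and let $M$ be an abelian section below $G^*$.

$(*)_1$ $(1+a+\dots+a^{m-1})M=0$.

[Why? Given $u\in M$, take $d$ with $d(a)=u$ and expand $d(a^m)=0$.]

$(*)_2$ $p^vM=0$.

[Why? Given $u\in M$, take $d$ with $d(a)=0$ and $d(a')=u$. Let $z=\sum_{s\in S}d(s)$. For $t\in S$,
$$z=\sum_{s\in S}d(ts)=|S|\,d(t)+tz .$$
Taking $t=a$ gives $az=z$, so $mz=0$ by $(*)_1$. Taking $t=a'$ gives $|S|u=z-a'z$. Hence $m|S|u=0$.]

$(*)_3$ $(a-1)^\ell M=0$.

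[Why? As $m$ is a power of $p$ and $a^m=1$, we have $(a-1)^mM\subseteq pM$. Now use $(*)_2$.]

Let $F$ be a finite set of elements good for $a$. For each $h\in F$ choose a tuple $\bar b_h$ as in 2.3(1)(b). Shrink $G^*$ so that 2.4(4) holds also for all the tuples $(a,\bar b_h)$. For every abelian section $M$ below the new $G^*$ we have:

$(*)_4$ if $h\in F$ and $j<\omega$, then $(h-1)(a-1)^jM\subseteq(a-1)^{j+1}M$.

[Why? Given $u\in M$, take $d$ on $\langle a,\bar b_h\rangle$ with $d(a)=u$. From $ah=ha$ we get $u+a\,d(h)=d(h)+hu$, that is,
$$(h-1)u=(a-1)d(h).$$
This is the case $j=0$. The general case follows because $h$ commutes with $a$.]

So $\langle F\rangle$ preserves the series
$$M\supseteq(a-1)M\supseteq\dots\supseteq(a-1)^\ell M=0$$
and acts trivially on its factors. Hence $\gamma_\ell(\langle F\rangle)$, the $\ell$-th term of the lower central series, acts trivially on $M$. By 2.5, $\gamma_\ell(\langle F\rangle)=1$. The number $\ell$ does not depend on $F$, so $\gamma_\ell(C^*(a))=1$. $\square_{2.6}$

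*Proof of 2.1.* By 2.6 we can choose a non-empty generic tuple $\bar a^*$ for which $C^*(\bar a^*)$ is nilpotent of the least possible class $c$. By 2.4(3), $c\ge1$. Let $k$ be the length of $\bar a^*$, and let $\Omega=\Gamma\bar a^*$, an open subset of $G^k$.

Call a generic tuple *large* if it has a subtuple in $\Omega$. For large $\bar a$, the group $C^*(\bar a)$ has class exactly $c$, by 2.4(1),(2) and the minimality of $c$. Put $B(\bar a)=\gamma_c(C^*(\bar a))$. Then

$(*)_1$ $B(\bar a)$ is abelian and non-trivial, and $\sigma B(\bar a)=B(\sigma\bar a)$ for $\sigma\in\Gamma$;

$(*)_2$ if $\bar a'$ is a large subtuple of the generic tuple $\bar a$, then $B(\bar a)\le B(\bar a')$.

Apply 1.3 with $X=Y=G^k$, $W=G$ and
$$R=\{(x,y,w):x,y\in\Omega,\ (x,y)\text{ is generic},\ w\in B(x,y)\}.$$
This set is invariant, and it is non-empty because $\Omega\times\Omega$ is open. The subgroup $H$ of 1.3 is invariant, hence normal. We get $x_i,y_i\in\Omega$ for $i<r$, with $(\bar x,\bar y)$ generic, and an open subgroup $T$ of $H$. By $(*)_2$,
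$$T\le\langle B(x_i),B(y_i):i<r\rangle .$$

Choose $z\in B(\bar x,\bar y)$ with $z\ne1$. By $(*)_2$, $z$ belongs to each of the abelian groups $B(x_i)$ and $B(y_i)$. So $z$ centralizes $T$. Also $z\in B(x_0,y_0)\le H$.

Take an open normal subgroup $G^*$ of $G$ with $N=H\cap G^*\le T$, and let $Z=C_H(N)$. Then $Z$ is normal in $G$ and contains $z$. The subgroup $Z\cap N$ is abelian and normal in $G$, so it is trivial. As $N$ has finite index in $H$, the group $Z$ is finite. This contradicts 2.2. $\square_{2.1}$

## §3 Solvability

We now prove Conjecture 0.1(A).

**3.1 Theorem.** *Every small $\Gamma$-group has an open solvable subgroup.*

**3.2 Claim.** *Every small pro-$p$ $\Gamma$-group $G$ is solvable.*

*Proof.* Let $F(G)$ be the subgroup generated by all abelian normal subgroups of $G$. It is invariant, hence closed. We claim:

$(*)$ $F=F(G)$ is solvable.

[Why? Apply 1.5 to the commutator map $F\times F\to F$. There is a finite $A\subseteq F$ such that $[F,F]$ is generated by commutators with one entry in $A$. The set $A$ lies in a product $N$ of finitely many abelian normal subgroups of $G$. This $N$ is solvable and normal, so it contains $[F,F]$.]

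Define $F_0=1$ and $F_{n+1}/F_n=F(G/F_n)$. These subgroups are invariant, and they are solvable by $(*)$. By 1.2(2), $F_{n+1}=F_n$ for some $n$. Then $G/F_n$ has no non-trivial abelian normal subgroup, so it is trivial by 2.1. $\square_{3.2}$

*Proof of 3.1.* Let $G$ be small. By 1.2(3) it is periodic. Take a series $1=N_0\le\dots\le N_s=G$ as in 0.3(1). Each factor is a small $\Gamma$-group.

The pro-$p$ factors are solvable by 3.2. Consider a factor $\prod_{i\in I}S_i$ with each $S_i$ finite, simple and non-abelian. Its finite normal subgroups generate $\bigoplus_{i\in I}S_i$. This subgroup is therefore invariant, so it is closed, and hence $I$ is finite.

Thus every factor is solvable or finite. Choose an open normal subgroup $G^*$ such that $G^*\cap N_{j+1}\le N_j$ whenever $N_{j+1}/N_j$ is finite. The series $\langle G^*\cap N_j:j\le s\rangle$ has solvable factors, so $G^*$ is solvable. $\square_{3.1}$

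## §4 From solvable to nilpotent

**4.1 Theorem.** *Every small $\Gamma$-group has an open nilpotent subgroup and has finite exponent.*

By Hall's criterion the main case is the metabelian one. The use of a commutative algebra of operators in this case is in the spirit of [KrWa06].

**4.2 Claim.** *If $G$ is small and metabelian, then it has an open nilpotent subgroup containing $[G,G]$.*

*Proof.* The group $G/[G,G]$ acts on $[G,G]$, and both have finite exponent by 1.2(3). It suffices to show, for each of the finitely many primary components $M$ of $[G,G]$, that some open subgroup of $G/[G,G]$ acts nilpotently on $M$. Let $M$ be the $p$-component, written additively. Write $G/[G,G]=V\times U$, where $V$ is pro-$p$ and $U$ is pro-$p'$.

$(*)_1$ Some open subgroup of $U$ acts trivially on $M$.

[Why? Let $\langle U_n:n<\omega\rangle$ be a decreasing base of invariant open subgroups of $U$. By 1.2(2), the fixed subgroups $C_M(U_n)$ are eventually equal to a single closed subgroup $C$. Let $M^*$ be an open subgroup of $M$ normal in $G$. For large $n$, $U_n$ acts trivially on $M/M^*$. As the action is coprime, we can average any $x\in M$ over $U_n$, compatibly in all finite quotients. This gives an element of $C_M(U_n)$ congruent to $x$ modulo $M^*$. So $C$ is dense, and $C=M$.]

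It remains to show that $V$ acts nilpotently on $M$. Put $M_0=M$ and $M_{n+1}=[M_n,V]$. These subgroups are invariant, hence closed. As $M$ and $V$ are pro-$p$, we have $\bigcap_nM_n=0$.

Let $Q_n=M_n/M_{n+1}$. The rule $(v,x)\mapsto(v-1)x$ induces continuous equivariant biadditive maps $V\times Q_n\to Q_{n+1}$, which we write as $v\cdot x$. The elements $v\cdot x$ generate $Q_{n+1}$. The operators $x\mapsto v\cdot x$ on $\bigoplus_nQ_n$ commute with one another. Each is nilpotent, since $M$ and $V$ have finite $p$-power exponent.

$(*)_2$ There is a finite $A\subseteq V$ with $Q_2=\sum_{a\in A}a\cdot Q_1$.

[Why? By 1.5 there are finite $A_0\subseteq V$ and $B\subseteq Q_0$ with
$$Q_1=\sum_{a\in A_0}a\cdot Q_0+\sum_{b\in B}V\cdot b .$$
For $b\in B$, apply 1.5 with $\Gamma_b$ to the symmetric map $V\times V\to Q_2$ given by $(v,v')\mapsto v\cdot(v'\cdot b)$. All its values lie in $\sum_{a\in A_b}a\cdot Q_1$ for some finite $A_b\subseteq V$. Since the operators commute, $A=A_0\cup\bigcup_{b\in B}A_b$ works.]

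By commutativity again, $Q_{n+1}=\sum_{a\in A}a\cdot Q_n$ for every $n\ge1$. All sufficiently long products of finitely many commuting nilpotent operators vanish. So $Q_n=0$ for large $n$. The sequence $M_n$ is thus eventually constant, and therefore eventually $0$. $\square_{4.2}$

*Proof of 4.1.* By 3.1 we may pass to an invariant open subgroup and assume that $G$ is solvable. We use induction on the derived length, the abelian case being trivial.

By the induction hypothesis there is an invariant open normal subgroup $G^*$ such that $G^*\cap[G,G]$ is nilpotent. Replacing $G$ by $G^*$, we may assume that $N=[G,G]$ is nilpotent. Apply 4.2 to $G/[N,N]$. We get an open subgroup $H\ge N$ with $H/[N,N]$ nilpotent. By 0.3(2), $H$ is nilpotent.

Finally, the factors of the derived series of an invariant open solvable subgroup are small and abelian. They have finite exponent by 1.2(3), and hence so does the original group. $\square_{4.1}$

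## §5 Back to the number of orbits

*Proof of 0.2.* Let $\overline G$ be a metrizable quotient of $G$ by a closed invariant normal subgroup. Each orbit space $\overline G^{\,k}/\Gamma$ is compact, metrizable and of size less than $2^{\aleph_0}$, so it is countable. The proof of 1.2(3) then shows that $\overline G$ is periodic.

The compact group $G\rtimes\Gamma$ is an inverse limit of Lie groups. So $G$ is an inverse limit of invariant Lie quotients. These are periodic, hence finite.

Say that a subgroup is *$n$-good* if its index, nilpotency class and exponent are all at most $n$. Suppose that, for some $n$, every finite invariant quotient of $G$ has an $n$-good subgroup. The sets of such subgroups form an inverse system of non-empty finite sets. A point of its inverse limit gives a closed nilpotent subgroup of $G$ of finite index and finite exponent, and we are done.

Otherwise choose, for each $n\geq 1$, a finite invariant quotient with no $n$-good subgroup. Let $\overline G$ be the image of $G$ in the product of these quotients. The action of $\Gamma$ on $\overline G$ factors through a profinite group, and $\overline G$ is small by the first paragraph. By 4.1, $\overline G$ has an $n$-good subgroup for some $n$. Its image in the $n$-th quotient is $n$-good, a contradiction. $\square_{0.2}$

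**5.1 Conclusion.** *Assume*

- (a) *$T$ is a complete countable theory with countably many complete $k$-types over $\emptyset$ for each $k$,*
- (b) *$G$ is a $\emptyset$-definable group in a monster model of $T$,*
- (c) *$N$ is a normal subgroup of bounded index which is type-definable over $\emptyset$.*

*Then $G/N$ is nilpotent-by-finite and of finite exponent.*

*Proof.* With the logic topology, $G/N$ is a compact Hausdorff group. The automorphisms of the monster model induce a compact group acting continuously on it by automorphisms (see [LaPi01] and [Kr17, §5]). Tuples of the same type have images in the same orbit, so there are countably many orbits on each $(G/N)^k$. Apply 0.2. $\square_{5.1}$

The tuples used in §2 have no bound on their length, which suggests the following.

**5.2 Question.** Is there a single $k$ such that, in 0.2, clause (c) for this $k$ already gives an open nilpotent subgroup?
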